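# Fluctuations of Thermodynamic Cross-Effects from Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A reversible, volume-preserving multibaker map for interacting particles is shown to obey the fluctuation theory of thermoelectric transport, as well as its transport equations and entropy balance. The chain has $N$ cells at finite density, is subject to an external field, and may be arbitrarily far from equilibrium. The joint cumulant generating function of the particle and energy currents equals the prediction of macroscopic fluctuation theory up to an error $O(|\theta|\ln N)$, for all counting fields $\theta$ in a fixed neighbourhood of zero. This yields the mean currents, their Gaussian fluctuations, and their large deviations near the mean. Local equilibrium, Joule heat and Onsager reciprocity all follow from the dynamics.

&nbsp;

Multibaker maps are among the few dynamical systems in which the emergence of irreversible thermodynamics can be followed in detail [1,2]. Mátyás, Tél and Vollmer [3] extended them to simultaneous particle and heat transport, and recovered the entropy balance with cross-effects. Their map acts on a single-particle phase space. Temperature is an auxiliary field, Joule heat is a source term, and the drift is adjusted to satisfy Onsager's relation. Local equilibrium is assumed, a feature of multibaker models that has been debated [4]. Such a description also says nothing about the fluctuations of the many-particle system.

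Coupled transport was later observed numerically in a Lorentz gas with rotating discs [5], and its profiles were computed assuming local equilibrium [6]. Local equilibrium has been proved for related stochastic models [7]. For a deterministic, chaotically forced chain, the mean energy is known to obey the heat equation [8]. Results on nonequilibrium fluctuations with several conservation laws concern stochastic systems. Gaussian fluctuations of mass and energy were recently obtained for a model governed by two uncoupled heat equations [9]. Large-deviation principles are known for exclusion-type gases with a constant diffusion matrix [10] or with passive colours [11]. These principles are global, but have no error bounds. For nonlinear thermoelectric transport, macroscopic fluctuation theory [12] has to our knowledge remained a prediction.

Here we prove this prediction, for finite macroscopic times and small counting fields, for a deterministic many-particle system. One estimate covers all scales from typical fluctuations to large deviations. We build on Yau's relative entropy method [13], its refinement by flows and concentration due to Jara and Menezes [14], and the change of measure of Ref. [15]. Bounds on entropy and dissipation by a path-space entropy appear in Ref. [16], and forward-backward equations for generating functions in Ref. [17]. What is new is a stability estimate, with error $\ln N$, for *every* law on histories of an interacting system with two conservation laws.

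The building block of the model is standard (cf. [1,18]). Let $P$ be a symmetric stochastic matrix on a finite ordered set. Attach a unit square with coordinates $(q,p)$ to each state $z$. Cut it into vertical strips of widths $P(z,z')$, and into horizontal strips of the same heights, both in the order of $z'$. The *baker map of $P$* stretches the vertical strip $z'$ of square $z$ affinely onto the horizontal strip $z$ of square $z'$. It preserves area, and exchanging $q$ and $p$ turns it into its inverse.

Put $a=1/N$. The cells $m=0,\dots,N$ sit at $x=ma$ in a smooth potential $\phi(x)$. Cells $1,\dots,N-1$ form the chain, and cells $0$ and $N$ belong to reservoirs. A particle occupies a *level* $z=(m,\epsilon)$, with total energy $\epsilon\in a\mathbb Z$ and kinetic energy $u=\epsilon-\phi(ma)\in(0,1)$. As in Refs. [5,6], each cell of the chain contains a disc, which stores an energy $w\in a\mathbb Z\cap(0,1)$. Every particle and every disc carries its own $(q,p)$, and each of their squares is given phase-space volume $a$. Fix a function $c(u)\le1/4$ such that $\sqrt c$ is smooth on $[0,1]$, is positive inside, and has simple zeros at both ends. One time step consists of three operations.

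1. *Jumps.* Each particle is moved by the baker map of the matrix with $P(z,z')=\sqrt{c(u)c(u')}$ for $z'=(m\pm1,\epsilon)$, and with the remaining weight on the diagonal. Total energy is conserved, as in Ref. [2].
2. *Reservoirs.* Each of the cells $0$ and $N$ is one member of a two-sided sequence of copies. Both sequences are shifted by one place.
3. *Collisions.* In each cell of the chain, consider all states $(\epsilon_1,\epsilon_2,\dots;w)$ of its particles and disc that have the present total energy. The baker map of the uniform matrix on this set is applied, using the disc's $(q,p)$. Particles carry fixed labels, which serve only to order the set.

The map is local, invertible and volume preserving, and it conserves particles and energy. It is also time reversible. Let $\mathsf R$ exchange all $q$ and $p$ and reflect the two sequences, and let $\mathsf J$ be the jump map. Then $\mathsf{RJ}$ is an involution that conjugates the map to its inverse.

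Initially, all $(q,p)$ are independent and uniform. Each operation reads off the strip containing $q$ and stretches it to full width, so $q$ stays uniform and independent of the history. The occupation numbers and disc energies therefore form a Markov chain. In it, particles jump independently according to $P$, and collisions draw uniformly from the energy shell of the cell.

We now introduce the coarse-grained fields. Let $\xi_m=(\varrho_m,e_m)$ be the particle number and the total energy in cell $m$, including the disc. We identify a pair $k=(k_1,k_2)$ with the function $k_1+k_2\epsilon$, and write $\langle k,\xi\rangle=\sum_{m=1}^{N-1}k(ma)\cdot\xi_m$. The derivative $\partial_x$ is always taken at fixed $\epsilon$, and $\epsilon$-integrals run over $0<\epsilon-\phi(x)<1$. For $\lambda=(\mu/T,-1/T)$, where $\mu$ is the electrochemical potential, put $M=e^{\lambda_1+\lambda_2\epsilon}$ and

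$$
\Psi=\int M\,d\epsilon+\ln\int_0^1e^{\lambda_2w}dw,\qquad
\xi(\lambda)=\frac{\partial\Psi}{\partial\lambda},\qquad
\chi=\frac{\partial^2\Psi}{\partial\lambda^2},\qquad
L=\int cM\begin{pmatrix}1&\epsilon\\ \epsilon&\epsilon^2\end{pmatrix}d\epsilon .
\tag{1}
$$

Both $\chi$ and $L$ are symmetric and positive definite. In the local equilibrium state $\nu[\lambda]$, the occupation numbers are independent Poisson variables with means $aM$. The discs are independent of them and of each other, with weights proportional to $e^{\lambda_2w}$.

Step $n$ corresponds to the macroscopic time $t=na^2$. The transport equations will turn out to be

$$
\partial_t\xi+\partial_xJ=0,\qquad J=(j,j_e)=-L\,\partial_x\lambda ,
\tag{2}
$$

a system of energy-transport type [19]. Let $\bar\lambda$ be *any* smooth solution on $[0,1]\times[0,t_f]$, where $n_f=t_fN^2$ is taken to be an integer. The chain starts from $\nu[\bar\lambda(\cdot,0)]$. The reservoir copies used in step $n$ are independent and Poisson, with means $aM$ given by the boundary values of $\bar\lambda$ at time $na^2$. We denote the resulting law on histories by $\mathbb P$.

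Such solutions exist far from equilibrium. For $\phi=0$ one has $J=-\partial_x(L_{11},L_{12})$. The map $\lambda\mapsto(L_{11},L_{12})$ is a diffeomorphism onto the convex cone $0<L_{12}<L_{11}$. Linear interpolation in this cone gives a steady solution for any two reservoirs, and by the implicit function theorem it persists in a weak potential.

To count particles and energy, fix linearly independent smooth test pairs $(G^l,\psi^l)$, $l=1,\dots,d$. Here $G^l(x,t)\in\mathbb R^2$ vanishes near $t=0,t_f$, and $\psi^l(x)\in\mathbb R^2$ vanishes near $x=0,1$. Define

$$
X_l=a\sum_{n<n_f}\sum_i(m_i'-m_i)\,G^l\!\left(a\tfrac{m_i+m_i'}2,na^2;\epsilon_i\right)+\langle\psi^l,\xi(n_f)\rangle ,
\tag{3}
$$

where particle $i$ goes from $z_i=(m_i,\epsilon_i)$ to $z_i'=(m_i',\epsilon_i)$ in step $n$. Thus $X_l/N$ is the microscopic version of $\iint G^l\cdot J+\int\psi^l\cdot\xi(t_f)$. For $\theta\in\mathbb R^d$, write $(G,\psi)=\sum_l\theta_l(G^l,\psi^l)$.

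The macroscopic generating function is built from the operations

$$
\mathcal R(Y)=\partial_x(cY)+cY^2,\qquad \mathcal P_\lambda A=\chi^{-1}\int(1,\epsilon)\,MA\,d\epsilon .
$$

In this notation, Eq. (2) reads $\partial_t\lambda=\mathcal P_\lambda\mathcal R(\partial_x\lambda)$. Consider the forward-backward problem

$$
\partial_tg=\mathcal P_\lambda\mathcal R(\partial_xg-G),\qquad
-\partial_th=\mathcal P_\lambda\mathcal R(F),\qquad \lambda=g+h,\quad F=\partial_xh+G .
\tag{4}
$$

The side conditions are $g=\bar\lambda$ at $t=0$ and at $x=0,1$, together with $h=\psi$ at $t=t_f$ and $h=0$ at $x=0,1$. Subtracting the two equations gives

$$
\partial_t\lambda=\mathcal P_\lambda A^0,\qquad A^0=\mathcal R(\partial_x\lambda-F)-\mathcal R(F)=M^{-1}\partial_x[cM(\partial_x\lambda-2F)] .
\tag{5}
$$

This is the conservation law in (2) with the driven current $J=L(2F-\partial_x\lambda)$.

For small $\theta$, problem (4) has a unique solution near $(\bar\lambda,0)$ in the parabolic Hölder space $C^{7/2,7/4}$, and it depends smoothly on $\theta$. To see this, we use the Schauder theorem for parabolic systems [20]. It states that an operator $\partial_t-\chi^{-1}L\partial_x^2+(\text{lower order})$ with smooth coefficients is an isomorphism between two spaces:

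- the $C^{7/2,7/4}$ functions with zero initial and boundary values;
- the $C^{3/2,3/4}$ functions vanishing at the two initial corners.

It applies because $\chi^{-1}L$ is diagonalizable with positive eigenvalues. Take $g-\bar\lambda$ and $h-\psi$ as unknowns, reversing time for the latter. The residuals of (4) vanish at the respective corners, by the side conditions and the supports of $G$ and $\psi$. At $\theta=0$, the derivative of the residual is triangular, and its diagonal entries are operators of the above type. The implicit function theorem gives the claim. On this solution we set

$$
\Lambda(\theta)=\int[\Psi(\bar\lambda+h)-\Psi(\bar\lambda)]_{t=0}\,dx+\iint\big[\xi(\lambda)\cdot\partial_th+F\cdot L(\lambda)(F-\partial_x\lambda)\big]dx\,dt .
\tag{6}
$$

**Theorem 1.** *There are $\theta_*>0$ and $C$ such that, for all $|\theta|\le\theta_*$ and all large $N$,*

$$
\big|\ln\mathbb E\,e^{\theta\cdot X}-N\Lambda(\theta)\big|\le C|\theta|\ln N .
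\tag{7}
$$

In the proof, constants do not depend on $N$, $\theta$ or $n$, and $M$ and $\nu_n=\nu[\lambda(\cdot,na^2)]$ refer to the solution of (4). Its regularity means that $\partial_x^3$ and $\partial_t\partial_x$ of $g$ and $h$ are bounded, and that $\partial_t$ and $\partial_x^2$ of them change by $O(a)$ in one step. For $h$, these bounds carry a factor $|\theta|$. We repeatedly use the entropy inequality, also in its conditional form,

$$
E_\mu Y\le\gamma^{-1}\big[H(\mu|\nu)+\ln E_\nu e^{\gamma Y}\big],\qquad\gamma>0,
\tag{8}
$$

where $H$ denotes relative entropy.

We compare $\mathbb P$ with a driven law $\tilde{\mathbb P}$ that starts from $\nu_0$. In step $n$, put

$$
y(z,z')=a(m'-m)\,G\!\left(a\tfrac{m+m'}2,t;\epsilon\right)+h(m'a,t+a^2;\epsilon)-h(ma,t+a^2;\epsilon).
$$

Under $\tilde{\mathbb P}$, particles jump with probabilities $\tilde P=Pe^y/Z$, where $Z(z)=\sum_{z'}Pe^y$. The reservoir cells are filled with means $aMZ$, and collisions are unchanged. Since $y=\pm aF(x\pm a/2)+O(|\theta|a^3)$ for $m'=m\pm1$, Taylor expansion gives

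$$
\ln Z=a^2\mathcal R(F)+O(|\theta|a^3)\ \text{ in the chain},\qquad Z=1\pm acF+O(|\theta|a^2)\ \text{ in cells }0,N .
\tag{9}
$$

This remains true at the ends of the energy band. If a neighbouring level is missing, both factors $\sqrt c$ (one of them smoothly continued) are $O(a)$, so the missing term is $O(|\theta|a^3)$.

Collisions conserve $\xi_m$, and $h$ vanishes in the reservoirs. The terms containing $h$ in the likelihood ratio can therefore be summed by parts in time. For $W=\theta\cdot X-\ln(d\tilde{\mathbb P}/d\mathbb P)$ this gives exactly

$$
W=\ln\mathbb E\,e^{\langle h(0),\xi(0)\rangle}+\sum_n\Big[\langle h(t+a^2)-h(t),\xi(n)\rangle+\sum_{i\in\rm chain}\ln Z(z_i)+a\sum_{z\in\rm res}M(Z-1)\Big].
\tag{10}
$$

The random part of (10) is orthogonal to the conserved quantities. To express this, let $b(w)\propto e^{\lambda_2w}$ be normalized on $(0,1)$, with mean $\bar w$. For a function $A(x,t;\epsilon)$, put $\alpha=\mathcal P_\lambda A$ and

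$$
A^\perp=A-\alpha_1-\alpha_2\epsilon,\qquad B=-\alpha_2(w-\bar w),\qquad
\mathcal A_n[A]=\sum_{i\in\rm chain}A^\perp(z_i)+\sum_mB(w_m),
$$

evaluated at the beginning of step $n$. The definition of $\mathcal P_\lambda$ implies

$$
\int MA^\perp du=\int bB\,dw=0,\qquad\int uMA^\perp du+\int wbB\,dw=0 .
\tag{11}
$$

Now insert (9) and $\partial_th=-\mathcal P_\lambda\mathcal R(F)$ into (10), and replace the deterministic sums by integrals. The reservoir terms cancel the boundary terms that arise when $M\partial_x(cF)$ is integrated by parts. With $\mathcal N_n$ the number of particles in cells $0,\dots,N$, we find

$$
W=N\Lambda(\theta)+a^2\sum_n\mathcal A_n[\mathcal R(F)]+O(|\theta|)\Big(1+a^3\sum_n\mathcal N_n\Big).
\tag{12}
$$

Next, we control $\mathcal A_n$ under an arbitrary law $\mathbb Q$ on histories with $K=H(\mathbb Q|\tilde{\mathbb P})<\infty$. Write $E$ for its expectation, and $H_n$ for the relative entropy of the state at step $n$ with respect to $\nu_n$. The chain rule gives $K=H_0+\sum_nk_n$, where $k_n$ is the mean relative entropy of step $n$ given the past.

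Let $f(z)=aM$ in the chain and $f(z)=aMZ$ in the reservoir cells. Put

$$
f(z,z')=f(z)\tilde P(z,z'),\qquad f'(z')=\sum_zf(z,z'),\qquad P^*(z',z)=f(z,z')/f'(z').
$$

Let $\pi_n$ be the law of jumps and discs that the driven step produces from $\nu_n$. Under $\pi_n$, the numbers of jumps $z\to z'$ are independent Poisson variables with means $f(z,z')$. Given the end points, the origins are independent with probabilities $P^*$.

By the chain rule and convexity, the $\mathbb Q$-law of jumps and discs has relative entropy at most $H_n+k_n$ with respect to $\pi_n$. In particular, (8) gives $E\mathcal N_n\le C(N+H_n+k_n)$. Let $D_n\ge0$ be the part of this relative entropy that belongs to the origins, given the end points and the discs.

**Lemma.** *If $|A|+|\partial_\epsilon A|\le1$, then, with $C$ independent of $\mathbb Q$,*

$$
\max_nH_n+\sum_nD_n+\Big|a^2\sum_nE\mathcal A_n[A]\Big|\le C(K+\ln N).
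\tag{13}
$$

The Lemma implies Theorem 1. Indeed, $\mathcal R(F)$ and its $\epsilon$-derivative are $O(|\theta|)$, so (12) and (13) give

$$
|EW-N\Lambda|\le C|\theta|(K+\ln N).
$$

The Gibbs variational principle reads $\ln\mathbb E e^{\theta\cdot X}=\sup_{\mathbb Q}(EW-K)$. If $C|\theta|\le1$, the term $-K$ absorbs $C|\theta|K$, which proves the upper bound in (7). The choice $\mathbb Q=\tilde{\mathbb P}$ proves the lower bound.

We prove the Lemma in three steps.

*(i) Growth of the relative entropy.* Let $\nu'$ be the law of the chain after the jumps under $\pi_n$. Forgetting the origins lowers the relative entropy by $D_n$, and forgetting the reservoir cells cannot raise it. The state $\nu_{n+1}$ is invariant under collisions, since its weights are constant on their energy shells. Hence

$$
H_{n+1}\le H_n+k_n-D_n+E\ln(\nu'/\nu_{n+1}),
\tag{14}
$$

where the last term is evaluated after the jumps.

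The expansion that led to (9) also gives $f'=aM[1+a^2A^0+O(a^3)]$, with an error $O(a^2)$ instead in cells $1$ and $N-1$. We use (5), (11) and the explicit Poisson and disc weights. A jump inside the chain changes $(A^0)^\perp$ only by $O(a)$, so

$$
\ln(\nu'/\nu_{n+1})=a^2\mathcal A_n[A^0]+O(a^2)\,(1+a\mathcal N_n+\mathcal N_n^\partial).
\tag{15}
$$

Here $\mathcal N_n^\partial$ counts the particles that start within two cells of either end. By (8), the last bracket has mean at most $C(1+H_n+k_n)$.

Steps (ii) and (iii) will show that, for $n\ge1$,

$$
E\mathcal A_n[A]\le N^2\big(\tfrac12D_n+Ck_n+Ck_{n-1}\big)+C(H_n+\ln N),
\tag{16}
$$

where $C$ depends on $A$ only through a bound on $|A|+|\partial_\epsilon A|$. For $n=0$, the crude bound $C(N+H_0)$ suffices. Taking $A=A^0$, we obtain

$$
H_{n+1}+\tfrac12D_n\le(1+Ca^2)H_n+C(k_n+k_{n-1})+Ca^2\ln N ,
\tag{17}
$$

with $k_{-1}=0$ and an extra term $Ca$ for $n=0$. Gronwall's inequality bounds the first two terms of (13). Summing (16) for $\pm A$ then bounds the third.

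*(ii) Collisions.* In each cell, define

$$
U(u)=\int_0^uMA^\perp,\qquad V(w)=-\int_0^wbB .
$$

By (11), both functions vanish at $0$ and $1$, and they have the same integral $r$ over $(0,1)$. With $\omega(u)=6u(1-u)$, put

$$
\Xi=U(u)\omega(w)+\omega(u)V(w)-r\,\omega(u)\omega(w),\qquad
\Theta(u,w)=\frac{(\partial_u-\partial_w)\Xi}{Mb}.
$$

The function $\Xi$ vanishes on the boundary of the unit square and has marginals $U$ and $V$. Therefore

$$
\int\Theta\,b\,dw=A^\perp,\qquad\int\Theta\,M\,du=B .
\tag{18}
$$

Since $Mb$ is constant on each line $u+w=\text{const}$, the integral of $\Theta$ along such a line is zero. Moreover, $\Theta$ is Lipschitz and vanishes at $(0,0)$ and $(1,1)$, so $|\Theta|\le C\ell$ on a segment of length $\ell$ cut out by the square. Its average over the lattice points of any such segment is consequently $O(a)$.

Under $\tilde{\mathbb P}$, a collision leaves $(u_i,w_m)$ uniformly distributed on these lattice points, given the other energies in the cell. Condition on the history before the collisions that end step $n-1$. The sums $Y_m=\sum_{i\in m}\Theta(u_i,w_m)$ are then independent, have mean $O(a)\varrho_m$, and are bounded by $C\varrho_m$. Hoeffding's lemma and the trivial bound give

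$$
\ln\tilde{\mathbb E}\,e^{a^2Y_m}\le Ca^2\big[a\varrho_m+\min(a^2\varrho_m^2,\varrho_m)\big].
$$

Apply (8) conditionally with $\gamma=a^2$, and then once more with respect to $\nu_n$ with $\gamma=1$. The exponential of the bracket has Poisson mean $1+O(a)$, so

$$
E\sum_mY_m\le N^2k_{n-1}+C(1+H_n).
\tag{19}
$$

For $z$ in cell $m$, let $v(z)$ be the $\nu_n$-average of $\Theta(u,\cdot)$ over the disc, minus $\Theta(u,w_m)$. Set $v=0$ in the reservoirs. Then $v$ is bounded, depends only on the disc of its own cell, and is centred under $\nu_n$. Write $[v]=\sum_iv(z_i)-\sum_zf(z)v(z)$. By (18),

$$
\mathcal A_n[A]=\sum_mY_m+[v]+O(a)(\mathcal N_n+N).
\tag{20}
$$

*(iii) Jumps.* We replace $v$ by spatial averages. The averaging intervals must shrink near the ends of the band, where particles are slow.

Fix $\epsilon$, and let $\delta(m)=\min(u,1-u)$ and $C_\phi=1+\max|\phi'|$. Going from left to right, split the cells of the chain in which $\epsilon$ is allowed into intervals $I$. An interval starting at $m_0$ has length $\lceil N\delta(m_0)/(2C_\phi)\rceil$, truncated at the end of the chain. On it, $\delta$ stays within a factor $2$ of $\delta(m_0)$. Hence

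$$
\tilde P(m,m+1)\ge(a|I|)^2/C\quad\text{for }m,m+1\in I,\qquad
a\sum_\epsilon\#\{I\}\le C+a\sum_{\epsilon,m}\min\Big(1,\frac{Ca}{\delta}\Big)\le C\ln N .
\tag{21}
$$

On each $I$, define

$$
\bar v=\frac{\sum_Ifv}{\sum_If},\qquad
\zeta_m=\sum_{m'\in I,\ m'\le m}f(m')\,[v(m')-\bar v],\qquad
\tau_m=\frac{\zeta_m}{a|I|}.
$$

Note that $\zeta$ vanishes in the last cell of $I$. For $m,m+1\in I$, assign to the jumps the values

$$
\Phi(m,m+1)=\frac{\zeta_m}{f(m,m+1)},\qquad\Phi(m+1,m+1)=-\frac{\zeta_m}{f(m+1,m+1)},
$$

and let $\Phi=0$ otherwise. By construction, the mean of $\Phi$ under $\tilde P$, given the origin, is $v-\bar v$. Its mean under $P^*$, given the end point, is zero.

Let $\Phi_2(z,z')$ be $a^2$ times the sum of two second moments of $\Phi$: the one under $\tilde P$ given $z$, and the one under $P^*$ given $z'$. Both $f(z)$ and $f'(z')$ are comparable to $a$, and $\tilde P(z,z)\ge1/3$. With (21), this gives

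$$
a^2|\Phi|\le C,\qquad\Phi_2\le C,\qquad\sum_{z,z'}f(z,z')\Phi_2\le Ca\sum_z\tau^2 .
$$

Apply (8) twice with $\gamma=2a^2$:

- to $\sum_i\Phi(z_i,z_i')$, given the end points and discs, at entropy cost $D_n$;
- to $-\sum_i\Phi(z_i,z_i')$, given the history before the jumps, at entropy cost at most $k_n$.

In both cases the particles are independent under the reference law. For bounded $Y$, the logarithm of the mean of $e^Y$ is at most the mean of $Y+CY^2$. Adding the two inequalities yields

$$
E\sum_i(v-\bar v)(z_i)\le\tfrac12N^2(D_n+k_n)+C\,E\sum_i\Phi_2(z_i,z_i').
\tag{22}
$$

Since $[v]=\sum_i(v-\bar v)(z_i)+[\bar v]$, it remains to bound $Y=[\bar v]+C\sum_i\Phi_2$. Under $\pi_n$, given the discs, the Poisson formula gives for $\gamma\le1$

$$
\ln E_{\pi_n}\big(e^{\gamma Y}\,\big|\,w\big)
=\sum_{z,z'}f(z,z')\big(e^{\gamma(\bar v+C\Phi_2)}-1-\gamma\bar v\big)
\le C\gamma\,a\sum_\epsilon\sum_I\sum_{m\in I}(\bar v^2+\tau_m^2).
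$$

Each of $\bar v$ and $\tau_m$ is a sum of $|I|$ independent centred variables bounded by $C/|I|$. By Hoeffding's inequality and convexity, there is a constant $\gamma_0>0$ such that

$$
E_{\pi_n}\exp\Big[\gamma_0\sum_{m\in I}(\bar v^2+\tau_m^2)\Big]\le2 .
$$

Intervals with the same $\epsilon$ are independent. The number of values of $\epsilon$ is comparable to $N$, and we combine them by Hölder's inequality. For a small fixed $\gamma$, (21) then gives $\ln E_{\pi_n}e^{\gamma Y}\le C\ln N$. By (8),

$$
EY\le C(H_n+k_n+\ln N).
$$

Together with (19), (20) and (22), this proves (16), the Lemma, and Theorem 1. ∎

We now extract the statistics of the currents. Expression (6) is stationary in $\lambda$ by the second equation of (4), and stationary in $h$ by (5). Only the explicit dependence on $G$ and $\psi$ contributes to its derivative, so

$$
\frac{\partial\Lambda}{\partial\theta_l}=\iint G^l\cdot J+\int\psi^l\cdot\xi(t_f),
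\tag{23}
$$

evaluated on the driven solution. An integration by parts then gives the Legendre transform $\mathcal I=\theta\cdot\Lambda'-\Lambda$ as

$$
\mathcal I=\frac14\iint(J+L\partial_x\lambda)\cdot L^{-1}(J+L\partial_x\lambda)+\int\big[h\cdot\xi(\lambda)-\Psi(\lambda)+\Psi(\bar\lambda)\big]_{t=0}.
\tag{24}
$$

This is the Onsager–Machlup action of Ref. [12], plus the cost of the initial state. Expanding it to second order in $\theta$, we find

$$
\theta\cdot\Lambda''(0)\theta=\int[\hat h\cdot\chi\hat h]_{t=0}+2\iint(G+\partial_x\hat h)\cdot L\,(G+\partial_x\hat h).
\tag{25}
$$

The coefficients are taken on $\bar\lambda$. The function $\hat h$ solves $-\partial_t\hat h=\mathcal P_{\bar\lambda}\partial_x[c(\partial_x\hat h+G)]$, with the side conditions of $h$. The form (25) is positive definite: if it vanishes, then $G=-\partial_x\hat h$, so $\hat h$ is constant in time and hence zero.

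Theorem 1 now has three consequences.

(i) Letting $\theta\to0$ in (7) gives $\mathbb EX=N\Lambda'(0)+O(\ln N)$. The mean currents obey (2), with relative error $O(N^{-1}\ln N)$.

(ii) Replacing $\theta$ by $\theta/\sqrt N$ shows that $(X-N\Lambda'(0))/\sqrt N$ converges in law, and with all moments, to a centred Gaussian with covariance (25). This is the covariance obtained by linearizing (2) and adding to $J$ a white noise of strength $2L/N$. The fluctuation-dissipation relation thus holds locally, including its off-diagonal part.

(iii) For $d=1$ and small $\theta>0$, the standard tilting argument [21] gives

$$
N^{-1}\ln\mathbb P\big(X\ge N\Lambda'(\theta)\big)\to-\mathcal I(\theta).
$$

The same argument gives the Gaussian rate for deviations of any size between $\sqrt N$ and $N$.

The entropy balance follows from the Lemma at $\theta=0$. Let $S_n$ be the Gibbs entropy of the cells in an interval $[x_1,x_2]\subset(0,1)$, after averaging over all $(q,p)$ and labels. As in Ref. [3], entropy production is the information lost by coarse graining after one step, when the step starts from a coarse-grained state. After the jumps, the coordinate $p$ of each particle records its origin. Averaging over $p$ for the particles in the interval erases the information $\Delta_iS_n$. This is the relative entropy of their origins, given the coarse-grained state, with respect to the strip heights $P$.

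**Theorem 2.** *Under $\mathbb P$, one has $H_n\le C\ln N$ for all $n\le n_f$. Moreover, with $s=\Psi-\bar\lambda\cdot\xi$ and $\sigma=\partial_x\bar\lambda\cdot L\,\partial_x\bar\lambda$,*

$$
S_n=N\int_{x_1}^{x_2}s\,dx+O(\sqrt{N\ln N}),\qquad
\sum_{n'<n}\Delta_iS_{n'}=N\int_0^{na^2}\!\!\int_{x_1}^{x_2}\sigma\,dx\,dt+O(\sqrt{N\ln N}).
\tag{26}
$$

*The information lost in all collisions together is $O(\ln N)$.*

To prove this, take $\mathbb Q=\mathbb P$ in (13), so that $K=0$. The loss in the collisions of step $n$ equals the decrease of the relative entropy with respect to $\nu_{n+1}$. This decrease was dropped in (14) and may be kept on the left of (17), so its sum is $O(\ln N)$.

Put $\gamma=\sqrt{N^{-1}\ln N}$. By (8), the mean of a sum of bounded one-particle or one-disc functions differs from its reference value by $O(\sqrt{N\ln N})$. The entropy $S_n$ equals the mean of $\sum_m[\Psi-\bar\lambda\cdot\xi_m+O(a)]$ over the interval, minus a relative entropy that is at most $H_n$. This gives the first formula in (26).

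For the second formula, note that $\Delta_iS_n$ differs by at most $D_n$ from the mean of $\sum_i\ln(P^*/P)(z_i',z_i)$, summed over the particles that end in the interval. Each term is $O(a)$, and its $P^*$-mean is $a^2c(\partial_x\bar\lambda)^2+O(a^3)$. By (8), replacing the terms by these means costs at most $D_n/\gamma+C\gamma a^2E\mathcal N_n$ per step. The total cost is $O(\sqrt{N\ln N})$. Finally, $\int cM(\partial_x\bar\lambda)^2d\epsilon=\sigma$. ∎

Equation (2) implies $\partial_ts+\partial_x(-\bar\lambda\cdot J)=\sigma$, so (26) is the local entropy balance of thermodynamics. For unit charge, define

$$
\Pi=\frac{L_{12}}{L_{11}}-\mu,\qquad\kappa=\frac{\det L}{L_{11}T^2}.
$$

The currents and the entropy production then take the thermoelectric form

$$
j=-\frac{L_{11}}T\Big(\partial_x\mu+\frac\Pi T\partial_xT\Big),\qquad
j_e-\mu j=\Pi j-\kappa\,\partial_xT,\qquad
\sigma=\frac{j^2}{L_{11}}+\kappa\Big(\frac{\partial_xT}T\Big)^2 .
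\tag{27}
$$

The last expression is that of Ref. [3], with $L_{11}$ in place of $\varrho D$. The Kelvin–Onsager relation between the Peltier coefficient $\Pi$ and the thermopower $\Pi/T$ is now derived. So is the Joule heat $-j\,\partial_x\phi$, which appears in the balance of the internal energy $e-\phi\varrho$.

The fluctuations exhibit a further cross-effect. Take a steady solution $\bar\lambda$ and $G=0$. Differentiate $\int\hat h\cdot\chi\hat h$ in time, and use that $\partial_x(c\,\partial_xM)$ is orthogonal to $1$ and $\epsilon$. Equation (25) becomes

$$
\lim_{N\to\infty}\frac{{\rm Var}\langle\psi,\xi(n_f)\rangle}N=\int\psi\cdot\chi\psi+\iint\Gamma\,\hat h_2^{\,2},\qquad
\Gamma=\int\epsilon^2\,\partial_x(c\,\partial_xM)\,d\epsilon .
\tag{28}
$$

The first term is the local equilibrium variance. The second describes long-range correlations of the kind found by Spohn [22] for a single conserved field.

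For $\phi=0$, the function $\partial_x(c\,\partial_xM)/(cM)$ is a quadratic polynomial in $\epsilon$. It is orthogonal to all affine functions with respect to $cM$, and its leading coefficient is $(\partial_xT/T^2)^2$. Therefore

$$
\Gamma=\Big(\frac{\partial_xT}{T^2}\Big)^2\min_{k\in\mathbb R^2}\int cM\,(\epsilon^2-k_1-k_2\epsilon)^2d\epsilon ,
\tag{29}
$$

which is positive wherever there is a temperature gradient. A pure density observable, $\psi_2=0$, feels this source only through the coupling of the two fields. That coupling generates $\hat h_2\not\equiv0$ when $L_{12}/L_{11}\ne\chi_{12}/\chi_{11}$ on the support of $\psi$, that is, when the mean energy carried by a particle differs from the mean energy it stores.

In summary, a piecewise-affine map reproduces thermoelectric transport, its entropy balance, and its fluctuations from the Gaussian scale to large deviations near the mean. The ingredients are (i) reversibility and conservation of phase-space volume, (ii) exact conservation of particles and energy, and (iii) local collisions with an energy store. The dissipation mechanism, auxiliary field, reference density and source term required in Ref. [3] are not needed once the particles interact.

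The result has three limitations. (a) It holds over finite macroscopic times along smooth solutions; the limit $t_f\to\infty$ is not treated. (b) The counting fields are small, though independent of $N$, so no global large-deviation principle is claimed. (c) The proof uses the exact Markov property of baker maps and does not cover billiard dynamics such as that of Ref. [5].

&nbsp;

[1] P. Gaspard, J. Stat. Phys. **68**, 673 (1992); J. Vollmer, T. Tél and W. Breymann, Phys. Rev. Lett. **79**, 2759 (1997).

[2] S. Tasaki and P. Gaspard, Theor. Chem. Acc. **102**, 385 (1999); J. Stat. Phys. **101**, 125 (2000).

[3] L. Mátyás, T. Tél and J. Vollmer, arXiv:chao-dyn/9912028; see also arXiv:chao-dyn/9912034.

[4] E. G. D. Cohen and L. Rondoni, Physica A **306**, 117 (2002); P. Gaspard, G. Nicolis and J. R. Dorfman, arXiv:nlin/0210060.

[5] C. Mejía-Monasterio, H. Larralde and F. Leyvraz, Phys. Rev. Lett. **86**, 5417 (2001).

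[6] J.-P. Eckmann and L.-S. Young, Commun. Math. Phys. **262**, 237 (2006).

[7] Y. Li, P. Nándori and L.-S. Young, arXiv:1505.02047.

[8] G. Canestrari, C. Liverani and S. Olla, arXiv:2310.13338.

[9] H. Da Cunha, arXiv:2609.08701.

[10] J. Farfan, A. B. Simas and F. J. Valentim, arXiv:0911.4425; F. Casini, F. Redig and H. van Wiechen, arXiv:2410.20857; M. Mourragui and N. Prévost, arXiv:2603.02053.

[11] J. Quastel, F. Rezakhanlou and S. R. S. Varadhan, Probab. Theory Relat. Fields **113**, 1 (1999).

[12] L. Bertini, A. De Sole, D. Gabrielli, G. Jona-Lasinio and C. Landim, Rev. Mod. Phys. **87**, 593 (2015).

[13] H.-T. Yau, Lett. Math. Phys. **22**, 63 (1991).

[14] M. Jara and O. Menezes, arXiv:1810.09526.

[15] C. Kipnis, S. Olla and S. R. S. Varadhan, Commun. Pure Appl. Math. **42**, 115 (1989).

[16] B. Hilder, M. A. Peletier, U. Sharma and O. Tse, Stoch. Proc. Appl. **130**, 2596 (2020).

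[17] B. Derrida and A. Gerschenfeld, J. Stat. Phys. **137**, 978 (2009); T. Bodineau, I. Gallagher, L. Saint-Raymond and S. Simonella, Ann. Math. **198**, 1047 (2023).

[18] B. Altaner and J. Vollmer, arXiv:1212.4728.

[19] N. Ben Abdallah, P. Degond and S. Génieys, J. Stat. Phys. **84**, 205 (1996).

[20] O. A. Ladyženskaja, V. A. Solonnikov and N. N. Ural'ceva, *Linear and Quasi-linear Equations of Parabolic Type* (AMS, 1968), Ch. VII, §10.

[21] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications* (Springer, 1998), §§2.3, 3.7.

[22] H. Spohn, J. Phys. A **16**, 4275 (1983).
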